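\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Convergence rates to traveling waves\\ do not require the front location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of An, Henderson and Ryzhik on the rate of convergence to traveling waves for the Hadeler-Rothe nonlinearities. We bound the slope of the solution by a function of time and of the value of the solution. Such a bound is translation invariant, so no information on the position of the front is needed. A single barrier gives the rate $1/t$ for both pulled and pushmi-pullyu fronts. It works for every monostable nonlinearity with $f'(1)<0$ whose minimal speed is the linear one. In the pushed case, a second barrier gives the explicit exponential rate, uniformly on the whole line.
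\end{abstract}

\section{Introduction}

This paper concerns the speed at which solutions of
\begin{equation}\label{e.rde}
u_t=u_{xx}+f(u),\qquad t>0,\ x\in\R,
\end{equation}
take the shape of a traveling wave. Throughout, $f\in C^2([0,1])$ and
\begin{equation}\label{e.f}
f(0)=f(1)=0,\qquad f>0\text{ on }(0,1),\qquad f'(0)=1,\qquad f'(1)<0.
\end{equation}

\subsection*{Traveling waves and the shape defect function}

We recall the classical facts about the wave ODE that we need; see \cite{AW,HR}. There is a minimal speed $c_*\ge2$ for which \eqref{e.rde} has a solution $U_*(x-c_*t)$ with $0<U_*<1$, $U_*(-\infty)=1$ and $U_*(+\infty)=0$. The profile is unique once we require $U_*(0)=1/2$, and $U_*'<0$. Its profile function $\eta$, defined by $-U_*'=\eta(U_*)$, belongs to $C^1([0,1])\cap C^3(0,1)$ and satisfies
\begin{equation}\label{e.eta}
\eta'+\frac f\eta=c_*\ \text{ on }(0,1),\qquad \eta(0)=\eta(1)=0,\qquad \eta'(0)>0>\eta'(1).
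\end{equation}
Letting $u\to0$ and $u\to 1$ shows that $f'=\eta'(c_*-\eta')$ at both endpoints. In particular, $\eta'(0)=1$ if $c_*=2$. Differentiating $f=\eta(c_*-\eta')$, we also get
\begin{equation}\label{e.eta2}
\eta\eta''=\eta'(c_*-\eta')-f'\to0\qquad\text{as $u\to0$ and as $u\to1$.}
\end{equation}
Following \cite{AHR2}, we measure how far $u$ is from being a wave by the shape defect function
\[
w(t,x)=-u_x(t,x)-\eta(u(t,x)).
\]

\subsection*{Earlier work on convergence rates}

Convergence of $u$ to $U_*$ in a suitable moving frame goes back to Kolmogorov, Petrovskii and Piskunov~\cite{KPP}. Its rate depends on the type of the wave. If $c_*>2$, the wave is called pushed, and the convergence is exponential~\cite{Rothe}. If $c_*=2$, the wave is called pulled or pushmi-pullyu, according to whether it decays like $xe^{-x}$ or like $e^{-x}$. For Fisher-KPP nonlinearities, Ebert and van Saarloos~\cite{EvS} predicted the rate $1/t$. Graham~\cite{Graham} proved it, and showed that it is optimal, by expanding the front location to order $1/t$.

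An, Henderson and Ryzhik~\cite{AHR} obtained rates for all three types by estimating $w$. Their proof needs the front location only up to $O(1)$, but this is itself a substantial theorem~\cite{AHR2,Bramson,Giletti}. It also uses the concavity of $\eta$. In the pulled case it needs, in addition, refined expansions of $\eta$, $\eta'$ and $\eta''$, a lower bound on $u$ from~\cite{HNRR}, and a lengthy supersolution computation. The pushmi-pullyu case rests on a separate estimate from~\cite{AHR2}.

Recently, Patterson~\cite{Patterson} proved the rate $1/t$ for a related model with nonlinear advection, by a method that is expected to apply to \eqref{e.rde} as well. There, the supersolution is replaced by a weighted Nash inequality and a duality argument. The $O(1)$ front location, a sign condition involving $\eta''$, and the separate analysis of the two types with $c_*=2$ all remain.

\subsection*{An informal description of the argument}

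The front location enters these proofs because $w$ is estimated as a function of $(t,x)$, and one must then know where to evaluate the estimate. We prove instead that
\[
-u_x(t,x)\le P(t,u(t,x))
\]
for a function $P$ that tends to $\eta$ at the desired rate. When $c_*=2$, we can take
\[
P(t,u)=\eta(u)+\frac{2}{t+\mathrm{const}}\,g(u),
\]
where $g$ solves a first order linear ODE. Beyond the facts recalled above and the known value of $c_*$, the proof uses only the maximum principle, the heat kernel and elementary ODE arguments.

Using $u$ as the independent variable, and constructing sub- and supersolutions for the slope, is the phase plane method of Fife and McLeod~\cite{FM}. Our contribution is the choice of barriers that turn it into the rates of~\cite{AHR}.

\subsection*{Organization of the paper}

Section~\ref{s.results} states the main result. Section~\ref{s.sdf} reduces it to a uniform bound on $w$, which is proved in Section~\ref{s.proof}. Three auxiliary lemmas are proved in Section~\ref{s.lemmas}. Section~\ref{s.general} records what the argument gives for other nonlinearities. Constants denoted by $C$ depend only on $f$.

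\section{Convergence rates for the Hadeler-Rothe nonlinearities}\label{s.results}

The Hadeler-Rothe family is
\begin{equation}\label{e.HR}
f(u)=(u-u^n)(1+\chi nu^{n-1}),\qquad n\ge2,\quad\chi\ge0.
\end{equation}
These functions satisfy \eqref{e.f}. Their minimal speeds are known~\cite{EvS,HR}: $c_*=2$ for $\chi\le1$, and $c_*=\sqrt\chi+1/\sqrt\chi$ for $\chi\ge1$. In the latter range, substitution into \eqref{e.eta} shows that
\begin{equation}\label{e.explicit}
\eta(u)=\sqrt\chi\,(u-u^n).
\end{equation}

\subsection{The main result}

As in \cite{AHR}, the initial condition $u_0$ is assumed to be steeper than the wave:
\begin{equation}\label{e.u0}
u_0:\R\to[0,1]\text{ is nonconstant, and }-u_0'\ge\eta(u_0)\text{ as distributions.}
\end{equation}
Then $u_0$ is nonincreasing and $\int\eta(u_0)\,dx\le1$, so $u_0(-\infty)=1$ and $u_0(+\infty)=0$. For $t>0$, the solution $u(t,\cdot)$ decreases strictly from $1$ to $0$. We define $\sigma(t)$ by $u(t,\sigma(t))=1/2$.

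\begin{thm}\label{t.main}
Let $u$ solve \eqref{e.rde}, with $f$ given by \eqref{e.HR} and $u_0$ satisfying \eqref{e.u0}. For all $t>0$:

\smallskip\noindent
(i) if $0\le\chi\le1$, then
\[
\|u(t,\cdot+\sigma(t))-U_*\|_{L^\infty(\R)}\le\frac Ct;
\]
(ii) if $\chi>1$, then
\[
\|u(t,\cdot+\sigma(t))-U_*\|_{L^\infty(\R)}\le\frac C{\sqrt t}\,e^{-\frac{c_*^2-4}4t}.
\]
\end{thm}

This contains \cite[Theorem 2.1]{AHR}. In that statement, $u_0$ is also assumed to vanish for large $x$, and (ii) is asserted on half-lines $[-\Lambda,\infty)$.

\subsection{Discussion of the proof}

This subsection is only motivation. If the slope of a solution is $-u_x=P(t,u)$, then its level set of height $u$ moves with speed $P_u+f/P$. For $P=\eta+\eps g$, this speed is
\[
c_*+\eps\Big(g'-\frac f{\eta^2}\,g\Big)+O(\eps^2).
\]
According to \cite{EvS}, a pulled front resembles, at time $t$, a wave with a slightly smaller speed $2-\eps(t)$. This suggests solving $g'-fg/\eta^2=-1$. We will solve a small modification of this equation, so that the terms of order $\eps$ in the equation for $P$ have a strict favorable sign. They then control all other terms away from $u=0$ and $u=1$. Near the endpoints, the terms of order $\eps^2$ turn out to be favorable too, and they absorb $\dot\eps g$ if $\dot\eps=-\eps^2/2$. This ODE is the source of the rate $1/t$.

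In the pushed case, the linearized equation for $P-\eta$ has, near $u=0$, constant coefficients in the variable $\log u$. Its heat kernel produces the rate in (ii). This is the phase plane counterpart of the heat kernel bound in \cite[Section 4.1]{AHR}.

\section{Estimates on the shape defect function}\label{s.sdf}

The following bound is all that we need to know about $w$.

\begin{thm}\label{t.w}
Let $u$ solve \eqref{e.rde}, and assume \eqref{e.f} and \eqref{e.u0}. For all $t\ge1$ and $x\in\R$:

\smallskip\noindent
(i) if $c_*=2$, then $0\le w(t,x)\le C/t$;

\smallskip\noindent
(ii) if $f$ is given by \eqref{e.HR} with $\chi>1$, then $0\le w(t,x)\le Ct^{-1/2}e^{-(c_*^2-4)t/4}$.
\end{thm}

\subsection{Deducing Theorem~\ref{t.main} from Theorem~\ref{t.w}}\label{s.deduce}

We use an unweighted version of the ODE argument in \cite[Section 3.1]{AHR}. Theorem~\ref{t.main} is trivial for $t\le1$. Fix $t\ge1$ and set
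\[
\tilde u(x)=u(t,x+\sigma(t)),\qquad d=|\tilde u-U_*|,\qquad M=\|w(t,\cdot)\|_{L^\infty}.
\]
We have $\eta(\tilde u)\le-\tilde u'\le\eta(\tilde u)+M$ and $\tilde u(0)=U_*(0)$. Hence $\tilde u\le U_*$ for $x\ge0$, and $\tilde u\ge U_*$ for $x\le0$. By \eqref{e.eta}, there are $R,\kappa>0$ such that $\eta'\ge\kappa$ on $[0,U_*(R)]$ and $\eta'\le-\kappa$ on $[U_*(-R),1]$. Therefore,
\[
\operatorname{sgn}(x)\,d'(x)\le M+\eta(\tilde u)-\eta(U_*)\le
\begin{cases}
M+Cd,&0<|x|\le R,\\
M-\kappa d,&|x|\ge R.
\end{cases}
\]
Since $d(0)=0$, Gronwall's inequality gives $d\le CM$ on $\R$. Theorem~\ref{t.main} follows.\qed

\section{The proof of Theorem~\ref{t.w}}\label{s.proof}

Write $p=-u_x\ge0$ and $K_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$. The function $p$ solves $p_t=p_{xx}+f'(u)p$ and is bounded for $t$ away from zero. For a positive function $P(t,u)$, let
\begin{equation}\label{e.N}
\cN[P]=P_t-P^2\Big(P_u+\frac fP\Big)_u=P_t-P^2P_{uu}+fP_u-f'P.
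\end{equation}
By \eqref{e.eta}, we have $\cN[\eta]=0$.

\begin{lem}[Comparison]\label{l.comp}
Let $t_0>0$, and let $P\in C^{1,2}([t_0,\infty)\times(0,1))$ be positive. Suppose that $\cN[P]\ge0$ and that $P_{uu}$ is bounded above on $[t_0,t_1]\times(0,1)$ for each $t_1>t_0$. If $p\le P(t,u)$ on $\R$ at $t=t_0$, then the same holds for all $t\ge t_0$.
\end{lem}

\begin{proof}
The chain rule gives $(\partial_t-\partial_x^2)[P(t,u)]=P_t+fP_u-p^2P_{uu}$. Thus, $Z=p-P(t,u)$ solves
\begin{equation}\label{e.Z}
Z_t-Z_{xx}=\big(f'(u)+(p+P)P_{uu}\big)Z-\cN[P].
\end{equation}
Where $Z>0$, we have $0<P<p$, so the coefficient of $Z$ is bounded above for $t\in[t_0,t_1]$. Also, $Z\le p$ is bounded above. The maximum principle gives $Z\le0$.
\end{proof}

Both barriers have the form $P=\eta+W$. Expanding \eqref{e.N} gives
\begin{equation}\label{e.expand}
\cN[\eta+W]=W_t-\cL W-(2\eta+W)WW_{uu}-\eta''W^2,
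\end{equation}
where
\begin{equation}\label{e.L}
\cL W=\eta^2W_{uu}-fW_u+QW=\eta^2\Big(W_u-\frac f{\eta^2}W\Big)_u,
\qquad Q=f'+2\eta\eta''=\frac{2f\eta'}{\eta}-f'.
\end{equation}
To place the barriers above $p$ initially, we use the following rough bounds. The first is the classical preservation of steepness. The second is a version of Hamilton's gradient estimate~\cite{Hamilton}. Both are proved in Section~\ref{s.rough}.

\begin{lem}\label{l.rough}
We have $w\ge0$ for all $t>0$. For $t\ge1$, and for both $v=u$ and $v=1-u$,
\[
w\le p\le Cv\sqrt{\log(e/v)}.
\]
\end{lem}

In particular, $0\le w\le C$ for $t\ge1$, and it suffices to prove the upper bounds in Theorem~\ref{t.w} for large $t$.

\subsection{The pushed case: the proof of Theorem~\ref{t.w}(ii)}

Let $\lambda=\sqrt\chi>1$, so that $c_*=\lambda+1/\lambda<2\lambda$. Fix $\alpha\in(c_*/(2\lambda),1)$, and set
\[
\psi(u)=A\log(1+u^\alpha),\qquad u>0.
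\]
By Lemma~\ref{l.rough}, we may choose $A$ so that $w(1,x)\le\psi(u(1,x))$ for all $x$. With $D=u\partial_u$, we have
\[
D\psi=\frac{A\alpha u^\alpha}{1+u^\alpha},\qquad D^2\psi=\frac{A\alpha^2u^\alpha}{(1+u^\alpha)^2},
\]
and so $0\le D^2\psi\le D\psi\le\psi$. Define
\[
W(t,u)=e^t\int_\R K_t(y+c_*t)\,\psi(ue^{\lambda y})\,dy,\qquad W(0,u)=\psi(u).
\]
Since $D$ commutes with dilations, we also have $0\le D^2W\le DW\le W$. Equivalently,
\begin{equation}\label{e.cone}
0\le-u^2W_{uu}\le uW_u\le W.
\end{equation}
Integration by parts in $y$ gives
\[
W_t=\lambda^2D^2W-c_*\lambda DW+W=\chi u^2W_{uu}-uW_u+W.
\]

We check that $\eta+W$ is a supersolution. With $\xi=u^{n-1}$, formulas \eqref{e.HR} and \eqref{e.explicit} give
\begin{gather*}
0\le\chi-\frac{\eta^2}{u^2}\le2\chi\xi,\qquad \frac fu-1=(\chi n-1)\xi-\chi n\xi^2,\\
1-Q=n\big(1+\chi(n-2)\big)\xi+\chi n\xi^2\ge\xi+\chi n\xi^2.
\end{gather*}
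Both $\eta$ and $W$ are concave in $u$, so the nonlinear terms in \eqref{e.expand} are nonnegative. Using \eqref{e.cone}, we obtain
\[
\cN[\eta+W]\ge\Big(\chi-\frac{\eta^2}{u^2}\Big)u^2W_{uu}+\Big(\frac fu-1\Big)uW_u+(1-Q)W
\ge\chi(n-2)\xi\,uW_u\ge0.
\]
Lemma~\ref{l.comp} now gives $w(t+1,x)\le W(t,u(t+1,x))\le W(t,1)$ for $t\ge0$. Finally,
\[
W(t,1)\le\frac{e^{-(c_*^2-4)t/4}}{\sqrt{4\pi t}}\int_\R e^{-c_*y/2}\,\psi(e^{\lambda y})\,dy.
\]
The integral converges at $-\infty$ because $\alpha\lambda>c_*/2$, and at $+\infty$ because $\psi(e^{\lambda y})$ grows linearly.\qed

\subsection{The pulled and pushmi-pullyu cases: the proof of Theorem~\ref{t.w}(i)}

We need two lemmas, which are proved in Section~\ref{s.lemmas}. The first is a form of the classical convergence in shape, without a rate.

\begin{lem}\label{l.qual}
If $c_*=2$, then $\|w(t,\cdot)\|_{L^\infty}\to0$ as $t\to\infty$, uniformly in $u_0$ satisfying \eqref{e.u0}.
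\end{lem}

The second provides the correction to $\eta$. From now on, $v=\min(u,1-u)$ unless stated otherwise.

\begin{lem}\label{l.g}
If $c_*=2$, there is a function $g\in C^2(0,1)$ such that:

\smallskip\noindent
(i) $\cL g<0$ on $(0,1)$;

\smallskip\noindent
(ii) $-\eta g''\ge1/4$ and $-2\eta g''-\eta''g\ge1/2$ near $u=0$ and near $u=1$;

\smallskip\noindent
(iii) $C^{-1}v\log(e/v)\le g(u)\le C$ on $(0,1)$.
\end{lem}

Let $P=\eta+\eps(t)g$, where $\eps>0$ solves $\dot\eps=-\eps^2/2$. By \eqref{e.expand},
\[
\cN[P]=-\eps\,\cL g+\eps^2g\Big(-2\eta g''-\eta''g-\frac12\Big)-\eps^3g^2g''.
\]
By Lemma~\ref{l.g}, all three terms are nonnegative in fixed neighborhoods of the endpoints. On the remaining compact interval, $-\cL g$ has a positive minimum. Hence there is $\eps_0>0$ such that $\cN[P]\ge0$ on $(0,1)$ whenever $\eps\le\eps_0$.

On a bounded time interval, $\eps$ is bounded away from zero. By \eqref{e.eta2} and Lemma~\ref{l.g}(ii), we then have $\eta P_{uu}\le\eta\eta''-\eps/4<0$ close to the endpoints. Thus, $P_{uu}$ is bounded above, as Lemma~\ref{l.comp} requires.

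It remains to start the comparison. For $t\ge1$, Lemmas~\ref{l.rough} and~\ref{l.g}(iii) give
\[
\frac w{g(u)}\le\frac C{\sqrt{\log(e/v)}}.
\]
This is at most $\eps_0$ where $v\le v_0$, for some $v_0>0$ independent of $t$. Where $v\ge v_0$, the function $g(u)$ is bounded below by a positive constant. Therefore, by Lemma~\ref{l.qual}, there is $T\ge1$ such that $w\le\eps_0g(u)$ on $\R$ at time $T$. Taking $\eps(T)=\eps_0$ and applying Lemma~\ref{l.comp}, we conclude that
\[
w(t,x)\le\frac{2\,g(u(t,x))}{t-T+2/\eps_0}\le\frac Ct\qquad\text{for }t\ge T.
\]
This proves Theorem~\ref{t.w}(i).\qed

\section{Proofs of the auxiliary lemmas}\label{s.lemmas}

\subsection{The correction $g$: proof of Lemma~\ref{l.g}}

We parametrize $(0,1)$ by $u=U_*(z)$, so that $\partial_z=-\eta\,\partial_u$. Primes on $f$, $\eta$ and $g$ denote derivatives in $u$; all other primes denote derivatives in $z$. Let $\mu=-\eta'(1)/2>0$, and set
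\[
\phi(z)=-e^zU_*'(z),\qquad b(z)=\frac{\phi'}{\phi}=1-\eta'(u),\qquad k(z)=1+e^{-\mu z}.
\]
Then $b(+\infty)=0$ and $b(-\infty)=1+2\mu$. Moreover, $b'=\eta\eta''$ tends to zero at both ends, by \eqref{e.eta2}. Define
\[
g(u)=\eta(u)h(z),\qquad h(z)=\frac1{\phi^2(z)}\int_{-\infty}^zk\phi^2\,dy.
\]
The integral converges because $(\log(k\phi^2))'\to2+3\mu>0$ at $-\infty$.

We have $h'+2bh=k$ and $f/\eta=1+b$. Consequently,
\[
g'=(1-b)h-h'=(1+b)h-k=\frac f{\eta^2}\,g-k.
\]
By \eqref{e.L}, it follows that $\cL g=\eta k'<0$, which is (i). Differentiating once more gives
\begin{equation}\label{e.g2}
-\eta g''=(1+b)h'+b'h-k',\qquad\text{while}\qquad\eta''g=b'h.
\end{equation}
To prove (ii), we compute the limits of these two quantities.

\medskip\noindent{\bf The limit $z\to-\infty$.}
L'H\^opital's rule gives $k/h\to2+3\mu$. Hence $h\to\infty$, and
\[
\frac{h'}h=\frac kh-2b\to-\mu,\qquad\frac{k'}h\to-\mu(2+3\mu).
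\]
By \eqref{e.g2}, we get $-\eta g''/h\to-\mu(2+2\mu)+\mu(2+3\mu)=\mu^2$ and $\eta''g/h\to0$. Thus, both expressions in (ii) tend to $+\infty$.

\medskip\noindent{\bf The limit $z\to+\infty$.}
Since $b\to0$ and $\eta'(0)=1$, we have $\phi=e^{o(z)}$ and $U_*=e^{-z+o(z)}$. Differentiating the equation for $U_*$ gives
\[
\phi''=(1-f'(U_*))\phi=O(e^{-z/2}).
\]
Hence $\phi'=A+O(e^{-z/2})$ and $\phi=Az+B+O(e^{-z/2})$ for some constants $A$ and $B$. They do not both vanish, since $\phi=e^{o(z)}$. It follows that
\[
zb\to\beta\in\{0,1\},\qquad zb'=z\big(1-f'(U_*)-b^2\big)\to0.
\]
Since $z\phi^2\to\infty$, L'H\^opital's rule gives
\[
\lim\frac hz=\lim\frac{k}{1+2zb}=\frac1{1+2\beta},
\qquad\text{and so}\qquad h'=k-2bh\to\frac1{1+2\beta}.
\]
By \eqref{e.g2}, we get $\eta''g\to0$ and $-\eta g''\to1/(1+2\beta)\ge1/3$. This proves (ii).

\medskip
Finally, $g$ is concave near both endpoints, and hence bounded above. The two limits show that $h\ge(1+|z|)/C$. By \eqref{e.eta}, we have $v/C\le\eta\le Cv$, and integrating the second inequality in $z$ gives $\log(e/v)\le C(1+|z|)$. Together, these bounds prove (iii).\qed

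\subsection{Convergence without a rate: proof of Lemma~\ref{l.qual}}

We compare $p$ with profiles whose level sets all move more slowly than the wave. (Slower waves are also used as barriers, in the $x$ variable, in~\cite{Giletti}.) For $s>0$, solve
\[
P_s'+\frac f{P_s}=2-s(1+u),\qquad P_s(1)=s,
\]
backward from $u=1$. By \eqref{e.eta},
\[
(P_s-\eta)'=\frac f{\eta P_s}(P_s-\eta)-s(1+u).
\]
The difference $P_s-\eta$ is positive at $u=1$ and has a negative derivative at any zero in $(0,1)$. It therefore remains positive as $u$ decreases, and its derivative is at least $-2s$. Thus, $P_s$ exists on $(0,1]$ and
\begin{equation}\label{e.Ps}
\eta<P_s\le\eta+3s.
\end{equation}

Since $P_s'\le2$, the limit $P_s(0+)$ exists. We claim that it is positive. Otherwise, $\rho=P_s/u$ satisfies $0<\rho\le2$, while
\[
u\rho'\le2-s-\rho-\frac{f(u)}{u\rho}\le2-s-2\sqrt{\frac{f(u)}u}\le-\frac s2
\]
for small $u$. This forces $\rho\to\infty$ as $u\to0$, a contradiction. Hence $P_s$ is positive on $[0,1]$. By smooth dependence on parameters, it is $C^2$ in $(s,u)\in(0,\infty)\times[0,1]$.

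If $s\ge2$, then $P_s'\le0$, and so $P_s\ge s$. By Lemma~\ref{l.rough}, there is $s_0\ge2$, depending only on $f$, with $p(1,\cdot)\le s_0$. Given $\delta>0$, let $s(t)=\delta+s_0e^{-\kappa(t-1)}$. Then $p\le P_{s(t)}(u)$ at $t=1$, and for $t\geq 1$,
\[
\cN[P_{s(t)}]=\dot s\,\partial_sP_s+sP_s^2\ge s\big(P_s^2-\kappa|\partial_sP_s|\big).
\]
The right side is nonnegative for small $\kappa>0$, because $(s,u)$ stays in the compact set $[\delta,\delta+s_0]\times[0,1]$. Lemma~\ref{l.comp} and \eqref{e.Ps} give $0\le w\le3s(t)$, and $s(t)\to\delta$. As $\delta$ is arbitrary, the lemma follows.\qed

\subsection{The rough bounds: proof of Lemma~\ref{l.rough}}\label{s.rough}

The function $w$ solves \eqref{e.Z} with $P=\eta$. Where $w<0$, we have $0\le p<\eta(u)$, so the coefficient in \eqref{e.Z} is bounded by $|f'|+2|\eta\eta''|\le C$. The negative part $w_-$ is at most $\max\eta$, and the maximum principle gives
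\[
w_-(t)\le e^{Ct}K_{t-\tau}*w_-(\tau),\qquad0<\tau<t.
\]
By Duhamel's formula and \eqref{e.u0},
\[
u(\tau)=K_\tau*u_0+O(\tau),\qquad p(\tau)\ge K_\tau*\eta(u_0)-C\sqrt\tau.
\]
Hence $w_-(\tau)\to0$ almost everywhere as $\tau\to0$, and dominated convergence gives $w\ge0$.

Next, let $t\ge1$, let $v$ be either $u$ or $1-u$, and write $K=K_{1/2}$, so that $|K'(y)|=|y|K(y)$. Both $p$ and $v$ are nonnegative solutions of heat equations with potentials bounded by $\max|f'|$. Thus, for every $R>0$,
\[
p(t)\le CK*p(t-\tfrac12)\le C|K'|*v(t-\tfrac12)
\le CR\,K*v(t-\tfrac12)+Ce^{-R^2/2}\le CR\,v(t)+Ce^{-R^2/2}.
\]
In the second step we integrated by parts, and in the third we split the integral at $|y|=R$. Choosing $R^2=2\log(e/v(t,x))$ completes the proof.\qed

\section{The general case}\label{s.general}

The formula \eqref{e.HR} was used only to identify $c_*$ and to verify the pushed barrier. Theorem~\ref{t.w}(i) and Section~\ref{s.deduce} therefore prove the following.

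\begin{thm}\label{t.general}
Let $f\in C^2([0,1])$ satisfy \eqref{e.f}, and suppose that $c_*=2$. There is a constant $C$, depending only on $f$, such that every solution of \eqref{e.rde} with initial condition satisfying \eqref{e.u0} obeys
\[
\|u(t,\cdot+\sigma(t))-U_*\|_{L^\infty(\R)}\le\frac Ct\qquad\text{for all }t>0.
\]
\end{thm}

In \cite[Theorem 6.1]{AHR}, this rate is obtained under further hypotheses, which include $\eta''\le0$, $Q\le1$, and the asymptotics of the front location up to $O(1)$. Theorem~\ref{t.general} shows that these three can be dropped when $c_*=2$. In particular, it covers the example with $\sup Q>1$ in \cite[Section 6.2]{AHR}. For $c_*>2$, we make no claim outside the family \eqref{e.HR}.

\end{document}
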